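\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Meas}{\mathfrak{M}_G}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{flushleft}
{\Large\textbf{From f-generic types to invariant measures by convexity}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract:} Stonestrom proved that a group definable in an NIP theory is definably amenable as soon as it has a global f-generic type. We give a short proof, which shows that a minimal closed convex translation-invariant set of Keisler measures on such a group is a single point. Its only inputs are the definition of NIP, the first properties of Morley sequences, compactness, and the minimax theorem for finite games. It uses no forking theory, no $G^{00}$, no Haar measure or Borel definability, and no reduction to a countable language.

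\medskip
\noindent\textbf{AI Declaration:} This paper, including its proofs, was produced by an AI system.

\medskip
\noindent\textbf{Notation:} We fix a complete NIP theory $T$ with infinite models, in a language of any size, and a monster model $\C$. The letters $M,N$ stand for small elementary submodels of $\C$. Outside Section \ref{sec:typedef}, $G$ is a definable group, whose parameters we add to the language. We identify definable sets with their $\C$-points, and write $D(M)$ for the $M$-points of $D$. A global type is a complete type over $\C$, and $a\equiv_M b$ abbreviates $\tp(a/M)=\tp(b/M)$. Translates are always left translates, and $[n]=\{1,\dots,n\}$.
}

\section{Introduction}

A definable group is `definably amenable' if its definable subsets carry a translation-invariant finitely additive probability measure. In NIP theories such groups have a detailed structure theory, built in \cite{HPP}, \cite{HP} and \cite{CS}, and so it is useful to be able to recognize them.

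There is a simple obstruction. A definable set $D\subseteq G$ `$G$-divides' if, for some $k$, it has an infinite sequence of translates any $k$ of which have empty intersection. Such a set is null for every invariant measure, so a definably amenable group cannot be covered by finitely many of them. Equivalently, it has a global type containing no $G$-dividing set, called an `f-generic' type. Chernikov and Simon asked whether this is the only obstruction in NIP theories \cite[Question 3.18]{CS}. Hrushovski and Pillay \cite{HP} had obtained an invariant measure, in countable languages, from the stronger hypothesis of a `strongly f-generic' type. The question was settled by Stonestrom \cite[Theorem 1.1]{St}:

\begin{theorem}\label{thm:intro}
A group definable in an NIP theory which has a global f-generic type is definably amenable.
\end{theorem}

\noindent We reprove this as Theorem \ref{thm:main}.

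The argument in \cite{St}, the only earlier one we know of, has three stages. First, the theory of forking and strict non-forking from \cite{CK}, together with Shelah's theorem on the existence of $G^{00}$, is used to show that f-generic types are $G^{00}$-invariant. Next, in a countable language, the construction of \cite{HP} and \cite{CS} turns such a type into a measure, using Borel definability and the Haar measure of $G/G^{00}$. Lastly, the general case is reduced to countable sublanguages.

None of these stages occurs below. We obtain the measure as a fixed point:

\begin{theorem}\label{thm:introfix}
If $G$ has a global f-generic type and $M$ is a small model, then every non-empty closed convex $G(M)$-invariant set of Keisler measures on $G$ over $M$ contains a $G(M)$-invariant measure.
\end{theorem}

\noindent This is Theorem \ref{thm:fix}. The idea is as follows. Take a minimal such set $Q$, a measure $\mu\in Q$, and a definable set $D$. An f-generic type and NIP together force the function $g\mapsto\mu(g^{-1}D)$ to stay away from one end of its range on a set of positive density. Averaging over this set shrinks $Q$, unless the range was a single point to begin with.

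The techniques have a history. Minimal convex sets are the irreducible affine flows of Furstenberg and Glasner \cite{Gl}; the related proximal flows are studied for NIP groups in \cite{KP} and \cite{Zh}. Lemma \ref{lem:large} is essentially known: it combines Matou\v{s}ek's fractional Helly argument \cite{Ma} with the duality step of Alon and Kleitman \cite{AK}. Results of that kind are applied to f-generic sets in \cite{CS} and \cite{CJ}, for groups already assumed to be definably amenable. Lemma \ref{lem:inv} appears in \cite[Section 3.2]{St}, where it is deduced from the work of Chernikov and Kaplan \cite{CK}; our direct proof is in the spirit of their `broom lemma'. The alternation argument in Lemma \ref{lem:key} is the one behind honest definitions \cite{CSext} and Simon's retraction \cite{Si2}, which is used in \cite{CPS} to lift an existing invariant measure to externally definable sets. Our contribution is to apply these ideas to a minimal convex set of measures, where they produce an invariant measure from nothing more than an f-generic type. All three lemmas are proved in full.

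Section \ref{sec:ideal} recovers from the same argument the characterization of definable amenability by the ideal of $G$-dividing sets. The paper \cite{St} also proves an analogue of Theorem \ref{thm:intro} for type-definable groups. We do not reprove that analogue, for a reason explained in Section \ref{sec:typedef}.

\section{Preliminaries}

\subsection{NIP and Invariant Types}

Facts \ref{fact:nip} and \ref{fact:morley} can be found in Chapter 2 of \cite{Si}. Instances $\phi(x,b_1),\dots,\phi(x,b_k)$ of a formula are `independent' if for every $I\subseteq[k]$ there is $a$ such that $\phi(a,b_i)$ holds exactly for $i\in I$.

\begin{fact}\label{fact:nip}
Let $\phi(x,y)$ be a formula with parameters in $M$.
\begin{enumerate}
\item There is $k\geqslant1$ such that no $k$ instances of $\phi$ are independent.
\item There is $\ell$ such that, for any $M$-indiscernible sequence $(b_i)_{i\in\omega}$ and any $a$, the truth value of $\phi(a,b_i)$ changes at most $\ell$ times as $i$ increases.
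\end{enumerate}
\end{fact}

Part 1 is the definition of NIP. Part 2 follows with $\ell=2k$, since an alternating sequence of length $2k$ has every pattern of length $k$ as a subsequence.

A global type $p$ is `$M$-invariant' if it contains no formula $\phi(x,b)\wedge\neg\phi(x,b')$ with $b\equiv_M b'$. For small $C\supseteq M$, a `Morley sequence' of such a $p$ over $C$ is a sequence $(c_i)$ with $c_i\models p|_{Cc_{<i}}$ for all $i$. The next fact holds in every theory.

\begin{fact}\label{fact:morley}
Every complete type over $M$ has a global $M$-invariant extension. Morley sequences over $M$ of a global $M$-invariant type are $M$-indiscernible, and any two of the same length have the same type over $M$.
\end{fact}

\subsection{Keisler Measures}

Let $\Meas(M)$ be the set of finitely additive probability measures on the $M$-definable subsets of $G$. It is convex, and compact in the topology of pointwise convergence. The group $G(M)$ acts on it by affine homeomorphisms, via
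\[
(g\mu)(D)=\mu(g^{-1}D).
\]
Definable amenability of $G$ means that there is a $G$-invariant measure of the same kind on all the $\C$-definable subsets of $G$.

We will use von Neumann's minimax theorem \cite{vN} in the following form.

\begin{fact}\label{fact:minimax}
Let $S,U$ be non-empty finite sets, $R\subseteq S\times U$, and $\delta>0$. Either there is a probability measure $\lambda$ on $U$ with $\lambda\{h:(g,h)\in R\}\geqslant\delta$ for all $g\in S$, or there is a probability measure $\nu$ on $S$ with $\nu\{g:(g,h)\in R\}<\delta$ for all $h\in U$.
\end{fact}

\subsection{f-Genericity}

\begin{definition}
A definable set $D\subseteq G$ `$G$-divides' if there are $k\geqslant1$ and $(g_i)_{i\in\omega}$ in $G$ such that $\bigcap_{i\in I}g_iD=\varnothing$ whenever $|I|=k$. Otherwise $D$ is `f-generic'. A global type concentrated on $G$ is f-generic if all the definable subsets of $G$ that it contains are f-generic.
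\end{definition}

In \cite{CS} and \cite{St}, a set $D$ defined over $M$ is instead called f-generic when none of its translates forks over $M$. The two definitions agree \cite{CS}. To get Theorem \ref{thm:intro} in that formulation we need only the easy direction: if $D$ $G$-divides, then by Ramsey's theorem and compactness the sequence $(g_i)$ can be taken $M$-indiscernible, and so $g_0D$ divides over $M$.

Our notion of positive density makes sense for arbitrary subsets of a group.

\begin{definition}
Let $H$ be a group and $\delta>0$. A set $E\subseteq H$ is `$\delta$-large' in $H$ if for every finite $S\subseteq H$ there is a finitely supported probability measure $\lambda$ on $H$ such that
\[
\lambda\{h:gh\in E\}\geqslant\delta\qquad\text{for all }g\in S.
\]
It is `large' if it is $\delta$-large for some $\delta>0$.
\end{definition}

\section{Results}

\subsection{Large Sets}

\begin{lemma}\label{lem:large}
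Every f-generic definable set $E\subseteq G$ is large in $G$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:nip}, fix $k$ such that no $k$ translates of $E$ are independent. Since $E$ does not $G$-divide, compactness gives $m$ such that in any list of $m$ translates of $E$, repetitions allowed, some $k$ have a common point. Put $\delta=1/(m2^m)$.

Suppose that a finite set $S$ witnesses that $E$ is not $\delta$-large. The sets $\{g\in S:gh\in E\}$, for $h\in G$, are finite in number. So Fact \ref{fact:minimax} gives a probability measure $\nu$ on $S$ with
\[
\nu\{g:gh\in E\}<\delta\qquad\text{for all }h\in G.
\]
Draw $g_1,\dots,g_m$ independently from $\nu$. For each $I\subseteq[m]$ such that $\bigcap_{i\in I}g_i^{-1}E$ is non-empty, select a point $h_I$ of this set by a rule depending only on $(g_i)_{i\in I}$. (For $I=\varnothing$ the intersection is $G$.) If $j\notin I$, then $g_j$ is independent of $(g_i)_{i\in I}$, so the event `$h_I$ is defined and $g_jh_I\in E$' has probability less than $\delta$. There are at most $m2^m$ pairs $(I,j)$, so for some outcome none of these events occurs.

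For this outcome, take $J\subseteq[m]$ of size $k$ with $\bigcap_{i\in J}g_i^{-1}E\neq\varnothing$. For every $I\subseteq J$, the point $h_I$ is defined, and it lies in $g_i^{-1}E$ exactly when $i\in I$. Hence the $k$ translates indexed by $J$ are independent, a contradiction.
\end{proof}

\subsection{f-Generic Types}

\begin{lemma}\label{lem:inv}
If $G$ has a global f-generic type, then for every $M$ it has one which is $M$-invariant.
\end{lemma}

\begin{proof}
The global f-generic types form a non-empty closed $\Aut(\C/M)$-invariant set. By Zorn's lemma it has a minimal subset $W$ with these three properties. We show that every type in $W$ is $M$-invariant.

Suppose that some type in $W$ contains $\phi(x,b)\wedge\neg\phi(x,b')$ with $b\equiv_M b'$, and let $r=\tp(b/M)$. The types in $W$ which contain $\phi(x,c)\wedge\neg\phi(x,c')$ for some $c,c'\models r$ form a non-empty open invariant subset of $W$. By minimality this is all of $W$. By compactness there is then a finite set $S$ of realizations of $r$ such that
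\begin{equation}\label{eq:split}
\text{each }q\in W\text{ contains }\phi(x,c)\wedge\neg\phi(x,c')\text{ for some }c,c'\in S.
\end{equation}

Let $w$ be a global $M$-invariant extension of $r$. We prove by induction on $n$ that, for any Morley sequence $c_1,\dots,c_n$ of $w$ over $M$ and any $I\subseteq[n]$, some $q\in W$ contains $\phi(x,c_i)$ exactly for $i\in I$. The case $n=0$ is trivial. For $n\geqslant1$ it suffices to treat one Morley sequence for each $I$, by Fact \ref{fact:morley} and the invariance of $W$. Let $c_2,\dots,c_n$ be a Morley sequence of $w$ over $M\cup S$. By induction some $q\in W$ has the required pattern on $c_2,\dots,c_n$. By (\ref{eq:split}) we can choose $c_1\in S$ so that $q$ has the required pattern on $c_1$ as well. As $c_1\models w|_M$, the sequence $c_1,\dots,c_n$ is a Morley sequence of $w$ over $M$, which completes the induction.

Thus $\phi$ has $n$ independent instances for every $n$, contrary to NIP.
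\end{proof}

The next lemma is where the f-generic type meets an arbitrary measure.

\begin{lemma}\label{lem:key}
Suppose that $G$ has a global f-generic type. Let $\mu\in\Meas(M)$, let $D\subseteq G$ be $M$-definable, and let $s<t$ be real numbers. Then at least one of the sets
\[
\{g\in G(M):(g\mu)(D)>s\},\qquad\{g\in G(M):(g\mu)(D)<t\}
\]
is large in $G(M)$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the respective complements of these sets in $G(M)$. Expand $M$ by predicates for $A$ and $B$, and take a small $|M|^+$-saturated elementary extension $(N,A',B')$ of $(M,A,B)$. We may assume that $M\preccurlyeq N\prec\C$ in the original language, to which all types and definable sets below refer. By Lemma \ref{lem:inv}, fix a global $M$-invariant f-generic type $p$.

We claim that $p$ contains an $N$-definable set $E\subseteq G$ such that $E(N)$ is disjoint from $A'$ or from $B'$. If not, then by saturation $p|_C$ is realized both in $A'$ and in $B'$, for every $C\subseteq N$ of size $|M|$. So $p$ has a Morley sequence $(c_i)_{i\in\omega}$ over $M$ whose terms lie alternately in $A'$ and $B'$. Apply Facts \ref{fact:nip} and \ref{fact:morley} to the formula $yx\in D$. We get $\ell$ such that no point of $G$ lies in more than $\ell$ of the sets $c_{i-1}^{-1}D\mathbin{\triangle}c_i^{-1}D$.

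Choose $n>\ell/(t-s)$. Since $(M,A,B)\preccurlyeq(N,A',B')$, there are $g_0,\dots,g_n\in G(M)$, alternately in $A$ and $B$, such that no point of $G$ lies in more than $\ell$ of the sets $g_{i-1}^{-1}D\mathbin{\triangle}g_i^{-1}D$. Then
\[
n(t-s)\leqslant\sum_{i=1}^n\big|(g_{i-1}\mu)(D)-(g_i\mu)(D)\big|\leqslant\sum_{i=1}^n\mu\big(g_{i-1}^{-1}D\mathbin{\triangle}g_i^{-1}D\big)\leqslant\ell.
\]
This contradicts the choice of $n$ and proves the claim.

Say $E(N)\cap A'=\varnothing$; the other case is the same. By Lemma \ref{lem:large}, $E$ is $\delta$-large in $G$ for some $\delta>0$. Given a finite $S\subseteq G(M)$, let $\lambda$ witness this for $S$. For $h$ in the support of $\lambda$, put $S_h=\{g\in S:gh\in E\}$. Since $N\prec\C$, some $h'\in G(N)$ satisfies $S_hh'\subseteq E$, and hence $S_hh'\cap A'=\varnothing$. Since $(M,A,B)\preccurlyeq(N,A',B')$, some $h''\in G(M)$ satisfies $S_hh''\cap A=\varnothing$. The image of $\lambda$ under $h\mapsto h''$ now witnesses, for $S$, that $G(M)\setminus A$ is $\delta$-large in $G(M)$.
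\end{proof}

\subsection{Main Result}

\begin{theorem}\label{thm:fix}
Suppose that $G$ has a global f-generic type. Then every non-empty closed convex $G(M)$-invariant set $Q\subseteq\Meas(M)$ contains a $G(M)$-invariant measure.
\end{theorem}

\begin{proof}
By Zorn's lemma we may assume that $Q$ is minimal among such sets, and it suffices to show that $Q$ has only one element. Suppose not. Then for some $M$-definable $D\subseteq G$ we have
\[
\alpha:=\min_{\mu\in Q}\mu(D)<\max_{\mu\in Q}\mu(D)=:\beta.
\]
Fix $\mu\in Q$ and $\alpha<s<t<\beta$, and apply Lemma \ref{lem:key}. Passing from $D$ to $G\setminus D$, and from $(s,t)$ to $(1-t,1-s)$, exchanges the two alternatives there. So we may assume that $\{g\in G(M):(g\mu)(D)>s\}$ is $\delta$-large in $G(M)$ for some $\delta>0$. Put $\alpha'=\alpha+\delta(s-\alpha)$, so that $\alpha'>\alpha$.

Given a finite $S\subseteq G(M)$, let $\lambda$ witness $\delta$-largeness for $S$, and let $\mu_S=\sum_h\lambda(h)\,h\mu$. Then $\mu_S\in Q$, as $Q$ is convex and invariant. For $g\in S$, the numbers $(gh\mu)(D)$ are all at least $\alpha$, and they exceed $s$ for a set of $h$ of $\lambda$-measure at least $\delta$. Therefore
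\[
(g\mu_S)(D)=\sum_h\lambda(h)\,(gh\mu)(D)\geqslant\alpha'\qquad\text{for all }g\in S.
\]
By compactness of $Q$, the set
\[
Q'=\{\mu'\in Q:(g\mu')(D)\geqslant\alpha'\text{ for all }g\in G(M)\}
\]
is non-empty. It is also closed, convex and $G(M)$-invariant, so $Q'=Q$. Taking $g=1$ gives $\alpha\geqslant\alpha'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
If $G$ has a global f-generic type, then $G$ is definably amenable.
\end{theorem}

\begin{proof}
For each small model $M$, Theorem \ref{thm:fix} with $Q=\Meas(M)$ gives a $G(M)$-invariant measure $\mu_M$. Let $\mathcal{U}$ be an ultrafilter on the set of small models which contains $\{M:b\in M\}$ for every finite tuple $b$. For definable $D\subseteq G$, put $\mu(D)=\lim_{\mathcal{U}}\mu_M(D)$. Each instance of additivity or invariance involves finitely many parameters, so it holds for $\mathcal{U}$-almost all $\mu_M$, and hence for $\mu$.
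\end{proof}

\section{An application to the ideal of $G$-dividing sets}\label{sec:ideal}

Because Theorem \ref{thm:fix} applies to any $Q$, it also gives a direct proof of the following statement, which is due to Chernikov and Simon \cite{CS} for definably amenable $G$.

\begin{corollary}\label{cor:positive}
Suppose that $G$ has a global f-generic type. A definable set $E\subseteq G$ is f-generic if and only if $\mu(E)>0$ for some $G$-invariant Keisler measure $\mu$.
\end{corollary}

\begin{proof}
If $E$ $G$-divides with constant $k$ and $\mu$ is invariant, then $n\mu(E)\leqslant k-1$ for all $n$, so $\mu(E)=0$. Conversely, let $E$ be f-generic, and hence $\delta$-large for some $\delta>0$ by Lemma \ref{lem:large}. A finitely supported probability measure on $G$ induces a Keisler measure over any $M$. So, whenever $E$ is defined over $M$, compactness shows that
\[
\{\mu\in\Meas(M):\mu(g^{-1}E)\geqslant\delta\text{ for all }g\in G(M)\}
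\]
is non-empty. It is closed, convex and invariant, so in the proof of Theorem \ref{thm:main} we may choose $\mu_M$ in it. The limit then satisfies $\mu(E)\geqslant\delta$.
\end{proof}

\begin{corollary}\label{cor:equiv}
For a group $G$ definable in an NIP theory, the following are equivalent:
\begin{enumerate}
\item $G$ is definably amenable.
\item $G$ has a global f-generic type.
\item The union of any two $G$-dividing definable subsets of $G$ again $G$-divides.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} shows that 2 implies 1, and Corollary \ref{cor:positive} shows that 2 implies 3. Under either 1 or 3, $G$ is not a finite union of $G$-dividing definable sets: in the first case these sets are null, and in the second case $G$ itself would $G$-divide. So their complements extend to a global type, which gives 2.
\end{proof}

Theorem 1.2 of \cite{St} lists one more equivalent condition, the existence of a $G^{00}$-invariant global type. As noted there, it follows from 1 by \cite{HP} and implies 2 by \cite{CS}. The main technical result of \cite{St}, that every global f-generic type is $G^{00}$-invariant, now comes after Theorem \ref{thm:main} rather than before it, since \cite{CS} proves it for definably amenable groups.

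\section{The type-definable case}\label{sec:typedef}

For a type-definable group $G$, the definition of $G$-dividing in \cite[Section 5]{St} requires the translates to be $k$-inconsistent on a single definable superset of $G$. With this definition Lemma \ref{lem:large} is false.

For example, in a saturated real closed field let $G$ be the product of $[0,1)$, under addition modulo $1$, with the additive group of infinitesimals. Let $E$ be the subset defined by $u<v$, where $(u,v)$ are the coordinates. Its translates by the elements $(q,0)$, for rational $q\in[0,1)$, are pairwise disjoint, so $E$ is not large. But any definable superset of $G$ contains $[0,1)\times[0,\varepsilon]$ for some real $\varepsilon>0$. Given elements $(u_i,v_i)_{i\in\omega}$ of $G$, infinitely many $u_i$ lie in one interval $[a,a+\varepsilon/2)$, and the corresponding elements all move the point $(-a\bmod 1,\varepsilon)$ into the region $u<v$. So the formula $u<v$ does not $G$-divide.

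Our argument therefore does not extend as it stands, and for type-definable groups we refer to \cite{St}.

\end{document}
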